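# A short proof of sparse domination for Haar shifts over balanced measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conde-Alonso, Pipher and Wagner proved that Haar shifts over a balanced, possibly non-doubling, measure are dominated by a modified sparse form. We give a short, self-contained proof from one stopping time, one telescoping sum and the Cauchy–Schwarz inequality. It uses no Calderón–Zygmund decomposition and no weak-type or BMO estimate.

## 1. Introduction

### The theorem

Let $\mathcal D$ be the dyadic intervals of $\mathbb R$. An interval $I\in\mathcal D$ has parent $\widehat I$, sibling $I'$ and children $I_\pm$. We write $\mathcal D_s(I)$ for its descendants $s$ generations down. Joining each interval to its parent makes $\mathcal D$ a union of two trees, one for each half-line. Let $d$ be the graph distance, which is infinite between the two trees.

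Let $\mu$ be a Borel measure with $0<\mu(I)<\infty$ for all $I\in\mathcal D$, and put
$$
f_I=\frac1{\mu(I)}\int_I f\,d\mu,\qquad
m(I)=\frac{\mu(I_-)\mu(I_+)}{\mu(I)},\qquad
h_I=\sqrt{m(I)}\left(\frac{\mathbf 1_{I_-}}{\mu(I_-)}-\frac{\mathbf 1_{I_+}}{\mu(I_+)}\right).
$$
The Haar functions $h_I$ are orthonormal in $L^2(\mu)$. The measure is *balanced*, with constant $B$, if
$$B^{-1}m(\widehat I)\le m(I)\le B\,m(\widehat I)\qquad (I\in\mathcal D).$$
A *Haar shift of complexity $(s,t)$* is an operator
$$
Tf=\sum_{I\in\mathcal D}\ \sum_{J\in\mathcal D_s(I)}\ \sum_{K\in\mathcal D_t(I)}\alpha^I_{J,K}\langle f,h_J\rangle h_K,\qquad |\alpha^I_{J,K}|\le1 .
$$
A family $\mathcal S\subset\mathcal D$ is *$\eta$-sparse* if there are pairwise disjoint sets $E_P\subseteq P$, $P\in\mathcal S$, with $\mu(E_P)\ge\eta\mu(P)$. Following [CPW], set
$$
\mathcal A_{\mathcal S}(f,g)=\sum_{P\in\mathcal S}f_P\,g_P\,\mu(P),\qquad
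\mathcal C^N_{\mathcal S}(f,g)=\sum_{\substack{P,Q\in\mathcal S,\ P\cap Q=\emptyset\\ 2<d(P,Q)\le N+2}}f_P\,g_Q\sqrt{m(P)m(Q)} .
$$

**Theorem.** *Let $\mu$ be balanced with constant $B$, let $N\ge0$ be an integer, and let $f,g\in L^2(\mu)$ be nonnegative. There is a $\frac12$-sparse family $\mathcal S$ such that every Haar shift $T$ of complexity $(s,t)$ with $s+t\le N$ satisfies*
$$
|\langle Tf,g\rangle|\le C(N,B)\,\bigl(\mathcal A_{\mathcal S}(f,g)+\mathcal C^N_{\mathcal S}(f,g)\bigr).
$$

This contains the main theorem of Conde-Alonso, Pipher and Wagner [CPW, Theorem 2.3], whose case $N=1$ gives their Theorem A. They state it for atomless $\mu$, for bounded compactly supported $f$ and $g$, and with an unspecified sparseness constant. They also show that $\mathcal C^N_{\mathcal S}$ cannot be dropped.

### Previous proofs

López-Sánchez, Martell and Parcet [LMP] identified the balanced condition. They proved the weak $(1,1)$ bound for Haar shifts using a Calderón–Zygmund decomposition for general measures. I know of two routes to sparse domination.

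1. The proof in [CPW] adapts the scheme of Culiuc, Di Plinio and Ou [CDO]. It applies the non-doubling Calderón–Zygmund decomposition to both functions, proves a BMO bound for the good parts, and estimates four good/bad interactions. The bad–bad term requires a further descent through several stopping generations. The stopping family is then enlarged to absorb pairs of siblings, and sparseness is recovered from the Carleson condition by [H]. A variant for the dyadic Hilbert transform is in the appendix of [BCPW].

2. Benito-de la Cigoña, Borges, D'Emilio, Pasquariello and Wagner [BBDPW] prove a pointwise, vector-valued version in $\mathbb R^n$. They extend the method of Lacey [L] and of Nazarov, Petermichl, Treil and Volberg [NPTV]. That method takes a weak $(1,1)$ estimate as input, which for these shifts rests on the decomposition of [LMP].

Gonçalves and Lorist [GL] recently used the theorem of [CPW] to obtain sharp weighted bounds.

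### What is new

The contribution is the proof in Section 2. It does not decompose $f$ or $g$, and it quotes nothing beyond the inequalities of Bessel and Cauchy–Schwarz. I do not reprove the pointwise result of [BBDPW]. Three observations make the proof short.

- **Charge each Haar coefficient to the child with the larger average.** Then all the coefficients charged to a stopping region satisfy one $\ell^2$ bound. No bad part is left over.
- **Sum over all nearby pairs in the tree.** A pair that meets two stopping regions is joined by a short path through a stopping interval. Such pairs need only a size estimate.
- **Stop on the sum of the two normalized averages.** Then two siblings are never both selected, so the family does not have to be enlarged.

The underlying tools are classical. The stopping intervals are principal intervals in the sense of Muckenhoupt and Wheeden, chosen for two functions at once as in [CDO]. The $\ell^2$ bound is a variant of Burkholder's estimate for a square function stopped just before the martingale crosses a level [Bu]. We prove it by the usual Bellman-function device of convexity and telescoping.

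## 2. Proof of the theorem

Implicit constants depend only on $N$ and $B$. Call a pair $(J,K)$ *close* if $d(J,K)\le N+2$. Its *path* is the path from $J$ to $K$ in the tree, endpoints included. We use three immediate facts.

**(a)** $m(I)\le\mu(I)$ and $m(\widehat I)\le\mu(I)$, by the definition of $m$.

**(b)** The values of $m$ along the path of a close pair are comparable, because $\mu$ is balanced.

**(c)** Each interval lies on the paths of $O(1)$ close pairs, because every vertex has three neighbours.

### Step 1. Charging the coefficients

Put
$$
a_J=\sqrt{m(\widehat J)}\,(f_J-f_{J'})_+,\qquad b_K=\sqrt{m(\widehat K)}\,(g_K-g_{K'})_+ .
$$
Since $\langle f,h_I\rangle=\sqrt{m(I)}\,(f_{I_-}-f_{I_+})$, one of $a_{I_-},a_{I_+}$ equals $|\langle f,h_I\rangle|$ and the other is zero. The same holds for $b$ and $g$. Hence
$$
|\langle Tf,g\rangle|\le\sum_{I}\ \sum_{J\in\mathcal D_{s+1}(I)}\ \sum_{K\in\mathcal D_{t+1}(I)}a_Jb_K\le\sum_{(J,K)\text{ close}}a_Jb_K .
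$$
The last sum does not depend on $T$, and it is finite by (c), Cauchy–Schwarz and Bessel. Fix $k$ so large that the pairs with $J,K\subseteq[-2^k,2^k)$ contribute at least half of it. From now on we sum only over these pairs.

### Step 2. The sparse family

Put $[-2^k,0)$ and $[0,2^k)$ in $\mathcal S$. Whenever $P\in\mathcal S$, add to $\mathcal S$ the family $\operatorname{ch}(P)$ of maximal dyadic intervals $R\subseteq P$ such that
$$
\frac{f_R}{f_P}+\frac{g_R}{g_P}>4. \tag{1}
$$
A fraction with zero denominator is read as $0$.

The left side of (1) is the average over $R$ of $f/f_P+g/g_P$, and the average of this function over $P$ is at most $2$. Hence $\sum_{R\in\operatorname{ch}(P)}\mu(R)\le\frac12\mu(P)$. The sets $E_P=P\setminus\bigcup\operatorname{ch}(P)$ show that $\mathcal S$ is $\frac12$-sparse.

*No two members of $\mathcal S$ are siblings.* Otherwise they would belong to the same family $\operatorname{ch}(P)$, and their parent would satisfy (1) too, contradicting maximality.

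Let $\pi J$ be the smallest member of $\mathcal S$ containing $J$. Then (1) fails for $R=J$ and $P=\pi J$, so
$$
f_J\le4f_{\pi J},\qquad g_J\le4g_{\pi J}. \tag{2}
$$

### Step 3. The $\ell^2$ bound

We claim that for every $P\in\mathcal S$,
$$
\sum_{J:\ \pi J=P}a_J^2\le17f_P^2\,\mu(P),\qquad \sum_{K:\ \pi K=P}b_K^2\le17g_P^2\,\mu(P). \tag{3}
$$
By symmetry it suffices to treat $a$. Let $\lambda=4f_P$ and $\varphi(x)=\max(\lambda-x,0)^2$, and put
$$
\delta(I)=\mu(I_-)\varphi(f_{I_-})+\mu(I_+)\varphi(f_{I_+})-\mu(I)\varphi(f_I).
$$
Since $\varphi$ is convex, $\delta(I)\ge0$. Since $0\le\varphi\le\lambda^2$ on $[0,\infty)$, telescoping over generations gives
$$
\sum_{I\subseteq P}\delta(I)\le\sup_j\sum_{I\in\mathcal D_j(P)}\mu(I)\varphi(f_I)\le\lambda^2\mu(P)=16f_P^2\,\mu(P).
$$

Suppose $\pi J=P$, $J\ne P$ and $a_J\neq0$. Then $f_{J'}<f_{\widehat J}<f_J\le\lambda$ by (2). At these three points $\varphi(x)=(\lambda-x)^2$. The affine part of this quadratic cancels in $\delta$, so
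$$
\delta(\widehat J)=\mu(J)f_J^2+\mu(J')f_{J'}^2-\mu(\widehat J)f_{\widehat J}^2=m(\widehat J)(f_J-f_{J'})^2=a_J^2 .
$$
Distinct such $J$ have distinct parents $\widehat J\subseteq P$, so together they contribute at most $16f_P^2\mu(P)$. The remaining term is $a_P^2\le m(\widehat P)f_P^2\le f_P^2\mu(P)$. This proves (3).

### Step 4. Summation

Sort the close pairs $(J,K)$ according to the relative position of $P=\pi J$ and $Q=\pi K$.

**Equal: $P=Q$.** By (c), Cauchy–Schwarz and (3), these pairs contribute at most a constant times
$$
\sum_{P\in\mathcal S}\Bigl(\sum_{\pi J=P}a_J^2\Bigr)^{1/2}\Bigl(\sum_{\pi K=P}b_K^2\Bigr)^{1/2}\le17\,\mathcal A_{\mathcal S}(f,g).
$$

For the other pairs we use only the size bound
$$a_Jb_K\lesssim f_J\,g_K\sqrt{m(J)m(K)},$$
which holds because $f,g\ge0$ and $\mu$ is balanced.

**Nested: $Q\subsetneq P$.** (The case $P\subsetneq Q$ is symmetric.) Let $R\in\operatorname{ch}(P)$ contain $Q$. Then $K\subseteq R$ and $J\not\subseteq R$, so the path of $(J,K)$ passes through $R$. By (2), (b) and (a),
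$$
f_J\,g_K\sqrt{m(J)m(K)}\lesssim f_P\,g_K\,\mu(K)\le f_P\int_Rg\,d\mu .
$$
By (c), each $R$ arises from $O(1)$ pairs. The total is therefore at most a constant times
$$
\sum_{P\in\mathcal S}f_P\sum_{R\in\operatorname{ch}(P)}\int_Rg\,d\mu\le\mathcal A_{\mathcal S}(f,g).
$$

**Disjoint: $P\cap Q=\emptyset$.** The path of $(J,K)$ passes through both $P$ and $Q$, so $d(P,Q)\le N+2$. Also $d(P,Q)>2$, because $P$ and $Q$ are disjoint and are not siblings. By (2) and (b),
$$
f_J\,g_K\sqrt{m(J)m(K)}\lesssim f_P\,g_Q\sqrt{m(P)m(Q)} .
$$
By (c), each $(P,Q)$ arises from $O(1)$ pairs. The total is therefore $\lesssim\mathcal C^N_{\mathcal S}(f,g)$.

The three cases together prove the theorem. $\qquad\blacksquare$

## 3. Consequences

Nothing in this section is needed for the theorem. Throughout, $\mu$ is balanced.

### The modified maximal function

In [CPW, Theorem 2.9], a separate level-set construction gives the same sparse bound for
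$$
\mathcal M^Nf=\sup_{(J,K)\text{ close}}c(J,K)\,|f|_J\,\mathbf 1_K .
$$
Here $c(J,J)=1$, and $c(J,K)=\sqrt{m(J)m(K)}/\mu(K)$ for $J\ne K$. The proof above covers this operator too.

**Corollary 1.** *For bounded, compactly supported $f,g\ge0$ there is a $\frac12$-sparse family $\mathcal S$ with*
$$\langle\mathcal M^Nf,g\rangle\lesssim\mathcal A_{\mathcal S}(f,g)+\mathcal C^N_{\mathcal S}(f,g).$$

*Proof.* By (a) and (b), $c(J,K)\lesssim1$, so the left side is finite. By monotone convergence, choose $k$ so that restricting the supremum to $J,K\subseteq[-2^k,2^k)$ retains at least half of the left side. Build $\mathcal S$ as in Step 2. By (2), the restricted supremum is at most a constant times
$$
\sum_{P\in\mathcal S}f_P\mathbf 1_P+\sum_{\substack{(J,K)\text{ close}\\ \pi J\ne\pi K}}c(J,K)f_J\mathbf 1_K .
$$
Integrate against $g$. The first sum gives $\mathcal A_{\mathcal S}(f,g)$. The second gives exactly the terms $f_Jg_K\sqrt{m(J)m(K)}$ estimated in the nested and disjoint cases of Step 4. $\blacksquare$

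### Weights

For completeness we deduce the weighted characterization [CPW, Corollary 3.12], which is the precise form of their Theorem B. This deduction essentially follows [CPW], and I claim no novelty for it.

Let $1<p<\infty$, let $w$ be a weight, and put $\sigma=w^{1-p'}$. Write $w(E)=\int_Ew\,d\mu$, and likewise for $\sigma$. Set
$$
x_K=\frac{\sqrt{m(K)}\,w(K)^{1/p}}{\mu(K)},\qquad
y_J=\frac{\sqrt{m(J)}\,\sigma(J)^{1/p'}}{\mu(J)},\qquad
z_I=\frac{w(I)^{1/p}\sigma(I)^{1/p'}}{\mu(I)} .
$$
Hölder's inequality gives $z_I\ge1$. The dyadic class $A_p(\mu)$ is defined by $\sup_I z_I<\infty$. The class $A_p^b(\mu)$ of [CPW] requires in addition that $x_Ky_J$ be bounded over disjoint pairs at distance $3$.

**Corollary 2.** *Let $N\ge1$. The Haar shifts with $s+t\le N$ are uniformly bounded on $L^p(w\,d\mu)$ if and only if $w\in A_p^b(\mu)$.*

*Proof.* Constants may now depend on $p$ and $w$ as well.

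*Necessity.* The map $f\mapsto(f-f_I)\mathbf 1_I=\sum_{J\subseteq I}\langle f,h_J\rangle h_J$ is a shift of complexity $(0,0)$. So the maps $f\mapsto f_I\mathbf 1_I$, whose norms are $z_I$, are uniformly bounded. If $J,K$ are disjoint and at distance $3$, then $f\mapsto\langle f,h_{\widehat J}\rangle h_{\widehat K}$ is a shift with $s+t=1$. Its norm is $\|h_{\widehat J}\|_{L^{p'}(\sigma)}\|h_{\widehat K}\|_{L^p(w)}\gtrsim x_Ky_J$.

*Sufficiency.* We first show that $x_Ky_J\lesssim1$ for all close pairs. Let $L$ be the smallest dyadic interval containing $J$ and $K$. If $J,K$ are equal, nested or siblings, then $\sqrt{m(J)m(K)}\lesssim\mu(J)\mu(K)/\mu(L)$, so $x_Ky_J\lesssim z_L$. Disjoint pairs at distance $3$ are covered by the hypothesis.

For disjoint pairs at distance $n\ge4$ we use induction on $n$. By symmetry, assume $J$ is at least two generations below $L$. Let $U$ be the sibling of $\widehat J$.

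- If $\mu(\widehat J)\le\mu(U)$, then $\mu(\widehat J)\le2m(\widehat U)\lesssim\mu(J)$. Hence $x_Ky_J\lesssim x_Ky_{\widehat J}$, and $d(\widehat J,K)=n-1$.
- Otherwise $\mu(U)\le2m(\widehat U)\lesssim m(U)$, so $x_Uy_U=z_U\,m(U)/\mu(U)\gtrsim1$. Hence $x_Ky_J\lesssim(x_Ky_U)(x_Uy_J)$, where $d(U,K)\le n-1$ and $d(J,U)=3$.

This completes the induction.

Now take bounded, compactly supported $f,g\ge0$, and put
$$F_P=\sigma(P)^{-1/p'}\int_Pf\,d\mu,\qquad G_Q=w(Q)^{-1/p}\int_Qg\,d\mu.$$
The terms of $\mathcal A_{\mathcal S}$ are $z_PF_PG_P$, and those of $\mathcal C^N_{\mathcal S}$ are $x_Qy_PF_PG_Q$. By the theorem, (c) and Hölder's inequality,
$$|\langle Tf,g\rangle|\lesssim\|F\|_{\ell^p(\mathcal S)}\|G\|_{\ell^{p'}(\mathcal S)}.$$
From $\frac12\mu(P)\le\mu(E_P)\le w(P)^{1/p}\sigma(E_P)^{1/p'}$ and $z_P\lesssim1$ we get $\sigma(P)\lesssim\sigma(E_P)$. Let $M^\sigma$ be the dyadic maximal operator of the measure $\sigma\,d\mu$. Doob's inequality gives
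$$
\sum_{P\in\mathcal S}F_P^p\lesssim\sum_{P\in\mathcal S}\int_{E_P}\bigl(M^\sigma(f/\sigma)\bigr)^p\sigma\,d\mu\lesssim\|f\|_{L^p(w)}^p .
$$
Likewise $\|G\|_{\ell^{p'}(\mathcal S)}\lesssim\|g\|_{L^{p'}(\sigma)}$. Linearity, density and duality finish the proof. $\blacksquare$
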